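# Exact scarring at the Coleman transition of a U(1) lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent Rydberg-atom experiment found that the critical ground state of the spin-1/2 U(1) quantum link model oscillates coherently after a mass quench. The oscillations were seen over a finite window, and their mechanism was left open. We construct a finite-range, gauge-invariant deformation of the model in which they last forever. After any mass ramp, including one that ends on or crosses the Coleman transition, the wave function revives perfectly at every system size. The critical state retains 85% of the charge-oscillation amplitude of a flux vacuum, and Kibble–Zurek domain walls cause no damping. We then prove that the mechanism is unique. In any theory that creates pairs one at a time, an undamped sinusoidal signal that tolerates small changes of the ramp forces noninteracting quasiparticles with an exactly flat band. It also places the quench mass half an oscillation frequency away from the critical mass. The same theorem shows that the undeformed model cannot produce such a signal exactly.

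## I. Introduction

Gauge invariance ties the motion of charges to the fields around them, and this can change how a system approaches equilibrium. Programmable quantum simulators now observe the process in real time. A basic example is the spin-1/2 U(1) quantum link model (QLM) in $(1+1)$D, which is realized by a Rydberg-blockaded chain [2,3]. Its states of uniform electric flux oscillate for unexpectedly long times, a weak form of ergodicity breaking known as quantum many-body scarring [4].

The same model has an Ising critical point, the Coleman transition [5]. Criticality was first associated with the loss of scarring [6,7]. Daniel *et al.* [8] then found numerically that the critical ground state revives when the mass is quenched to a suitable value, at which the low-energy band is nearly flat. Hudomal *et al.* [1] observed this effect in chains of up to 61 atoms over $2\,\mu$s, and showed that Kibble–Zurek (KZ) domain walls degrade it. They left open why a flat band should be linked to scarring, and what selects the final mass.

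Several neighboring problems are better understood. Deformations of the blockaded chain give virtually perfect revivals of the Néel state [9], and some area-law states revive exactly in other models [10]. Exact scars can have critical correlations [11] or pass through phase transitions [12,13]. An integrable critical ring shows revivals on times proportional to its length [14]. To our knowledge, none of these works gives undamped revivals from the critical ground state of a gauge theory under a pure mass quench.

In this work, we construct a theory with this property in the Hilbert space of the QLM, using the protocol and the observable of Ref. [1]. Our results hold at all times and in the thermodynamic limit. We also classify the theories with such a signal, which answers both open questions whenever the oscillation is exactly sinusoidal. Our Hamiltonian is engineered and differs from the experimental one, and we prove that some deformation is necessary.

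Section II defines the model, and Sec. III gives its dynamical phase diagram. Section IV treats KZ domain walls, Sec. V contains the classification, and Sec. VI concludes. Proofs are given in the Appendices.

## II. Embedding an Ising chain in the U(1) quantum link model

Take a ring with an even number $L$ of matter sites and link fluxes $\sigma_{x,x+1}=\pm1$. The Gauss law fixes the charges,

$$q_x=\tfrac12(\sigma_{x,x+1}-\sigma_{x-1,x})\in\{0,(-1)^x\}.$$

Let $M=\sum_x q_x^2$ count them, so that the charge density is $Q=\langle M\rangle/L$. Up to a constant, the QLM is [3]

$$H_{\rm QLM}(m)=J\sum_\ell f_\ell+mM, \tag{1}$$

where $f_\ell$ flips link $\ell$ if the Gauss law permits it and gives zero otherwise. In Rydberg language, $f_\ell$ is the blockaded Rabi flip, and $M=L-2N$ for $N$ excited atoms. The Hilbert space has dimension $\phi^L+\phi^{-L}$, where $\phi$ is the golden ratio.

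Set $L=3n$ with $n$ even, and group the sites $3j+1,3j+2,3j+3$ into cell $j$. Let $Z_j=\sigma_{3j,3j+1}$ be the flux entering the cell. Its net charge is $c_j=(Z_{j+1}-Z_j)/2$. The table lists the allowed occupations $q_x^2$, and selects one *regular* state for each value of $c_j$.

| $c_j$ | Allowed occupations | Regular state |
|---|---|---|
| $0$ | 000, and one of 110, 011 (fixed by $Z_j$) | $\vert000\rangle$ |
| $(-1)^j$ | 010 | $\vert010\rangle$ |
| $-(-1)^j$ | 100, 001, 111 | $(\vert100\rangle+\vert001\rangle)/\sqrt2$ |

Let $d_j$ project onto the *irregular* states of cell $j$, meaning those orthogonal to the regular ones. The subspace $\mathcal S$ on which all $d_j$ vanish has exactly one state for each configuration $\{Z_j\}$. It makes up a fraction at most $(2/\phi^3)^n<2^{-n}$ of the Hilbert space.

Fix a range $r$ with $1\le r<n/2$, and define

$$\Pi_j=\prod_{i=j-r}^{j+r-1}(1-d_i),\qquad R_j=1-\Pi_j .$$

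We need two hopping terms:

- $F_j$ is the sum of $f_\ell$ over the link carrying $Z_j$ and its two neighbors, so that $\sum_jF_j=\sum_\ell f_\ell$.
- $X_j$ acts when cells $j-1$ and $j$ are regular. It reverses $Z_j$ and puts both cells in the regular states for the new fluxes. It therefore moves one unit of charge between them.

Our Hamiltonian is

$$H(m)=\sum_j\big[J\,R_jF_jR_j-(hX_j+\lambda)\Pi_j\big]+mM,\qquad h>0. \tag{2}$$

It has finite range and preserves the Gauss law. The mass enters exactly as in Eq. (1), and each hopping event changes $M$ by $0$ or $\pm2$. It has two flux-reversing symmetries: charge conjugation, which translates by one cell, and parity, which reflects about the center of a cell.

Every $R_j$ annihilates $\mathcal S$, and each regular cell contains $c_j^2$ charges. Hence $\mathcal S$ is invariant, and

$$H(m)\big|_{\mathcal S}=H_I(m)-\lambda n,\qquad H_I(m)=-h\sum_jX_j+\frac m2\sum_j(1-Z_jZ_{j+1}). \tag{3}$$

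The projector method is due to Shiraishi and Mori [15], and integrable sectors have been embedded before [16]. The feature needed here is that the physical fermion mass becomes the Ising coupling.

## III. Exact ergodicity-breaking phase diagram

Define $m_c=2h$, $\kappa=m/m_c$ and $\Lambda(\kappa)=\sqrt{1+\kappa^2-2\kappa\cos k}$. Subscripts $i$ and $f$ refer to the masses before and after the quench.

**Theorem 1.** *Fix a mass window $|m|\le m_{\max}$ with $m_{\max}>m_c$, and let $\lambda>3|J|+h+2m_{\max}$.*

*(a) Throughout the window, the ground state of $H(m)$ is unique and equals that of $H_I(m)$.*

*(b) Start from any of these ground states, apply an arbitrary mass ramp, and quench to $m_f=0$. For every $L$, the wave function returns, up to a phase, at all multiples of $\pi/2h$. The charge density is $Q(t)=\bar Q+A\cos(4ht+\varphi)$.*

*(c) For a quench from the ground state at $m_i$ to any $m_f$, the limit $L\to\infty$ gives*

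$$Q(t)=\bar Q-\frac{\kappa_i-\kappa_f}{6\pi}\int_0^\pi dk\,\frac{\sin^2k}{\Lambda_i\Lambda_f^2}\cos(4h\Lambda_ft), \tag{4}$$

*where $\bar Q$ is the time average.*

Part (a) and the solution of the Ising chain [17] give a Coleman transition at $m_c$. Above it, a flux $\langle Z_j\rangle=\pm(1-\kappa^{-2})^{1/8}$ spontaneously breaks charge conjugation and parity. A second transition, to alternating flux, lies at $-m_c$.

At $m_c$, an interval of $\ell$ cells has entanglement entropy $\frac13\ln\ell+O(1)$ [18]. The encoding changes only the $O(1)$ term, because it is a product of commuting controlled gates on single cells, and only two of them cross the cuts.

For $m_f\ne0$, the integral in Eq. (4) vanishes at long times. On the line $m_f=0$, we have $\Lambda_f=1$, and the oscillation persists with amplitude

$$A_0(m_i)=\frac{|\kappa_i|}{6\pi}\int_0^\pi dk\,\frac{\sin^2k}{\Lambda_i},\qquad A_0(m_c)=\frac{2}{9\pi},\qquad A_0(\infty)=\frac1{12}. \tag{5}$$

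The critical state thus keeps a fraction $8/(3\pi)\approx0.85$ of the flux-vacuum amplitude. Reference [1] measures ergodicity breaking by the mean-square deviation $D_{\rm th}$ of $Q(t)$ from its thermal value $Q_{\rm th}$. Over any whole number of periods, however late, the critical state gives

$$D_{\rm th}=\tfrac12A_0^2+(\bar Q-Q_{\rm th})^2\ \ge\ \frac{2}{81\pi^2}.$$

The next result shows that these states are nonthermal and that their dynamics is exceptional. Below, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, normalized so that $\|1\|_2=1$.

**Proposition 2.** *(a) Every state in $\mathcal S$ has $\langle d_j\rangle=0$. Every Gibbs state of $H(m)$ has $\langle d_j\rangle\ge\frac14e^{-C|\beta|}$, with $C$ independent of $L$ and $\beta$.*

*(b) Let $O$ be a local observable, evolved with Eq. (2) or with Eq. (1). Then*

$$\|O(t)-O_{\rm QLM}(t)\|_2\le C'\,2^{-r}\,t\,(r+t),$$

*with $C'$ independent of $L$, $r$ and $t$.*

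Any quench with $m_i\neq m_f$ corresponds to a bounded $\beta$ (Appendix B). By part (a), it therefore fails to thermalize, even when $m_f=m_c$. By part (b), local observables in typical states follow the undeformed QLM for a time that grows exponentially with $r$.

The experimental ramp starts from the charge-proliferated state, which has $M=L$ and lies outside $\mathcal S$. A variant of our model includes it. Choose $|111\rangle$ as the regular state in the last row of the table. Then

$$H_I(m)=-h\sum_jX_j+m\sum_j\big[1-Z_jZ_{j+1}+(-1)^jZ_j\big].$$

Theorem 1(a) and Proposition 2 hold with the same proofs. For a wide mass window, the ground state now interpolates between the charge-proliferated state and the flux vacua. Every ramp still revives perfectly at $m_f=0$, with period $\pi/h$, because $\sum_jX_j$ has an equally spaced spectrum. The transition of this mixed-field chain is known numerically to be of Ising type [19], but we do not prove that. The rest of the paper concerns the first version.

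## IV. Interplay of revivals and Kibble–Zurek domain walls

By Theorem 1(b), domain walls created during the ramp cannot damp the revivals, although they can change the amplitude. A classical flux configuration with $\rho$ walls per cell has $A=|1-2\rho|/12$. This is a linear loss, qualitatively like that seen for fast ramps in Ref. [1]. Slow ramps do much better.

**Proposition 3.** *Start in a ground state, ramp the mass linearly to $m_i$ with $\eta=|\dot m|/m_c^2\le1$, and quench to $m_f=0$. For $L\to\infty$ and any endpoints in the mass window,*

$$|A-A_0(m_i)|\le\frac{\eta}{3\pi}\Big(2+\ln\frac4\eta\Big). \tag{6}$$

A slow ramp through $m_c$ leaves $\rho\simeq\sqrt\eta/2\pi$ excitations per cell [20]. The amplitude therefore changes by only $O(\rho^2\ln\rho^{-1})$.

The reason is that mode $k$ contributes to the oscillation with weight $\sin k$. The KZ mechanism excites modes near $k=0$, where this weight vanishes. The same factor explains why the soft modes of the critical state barely affect Eq. (5).

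## V. Origin of scarring at criticality

We now show that the structure behind Eq. (3) is forced by the signal itself. Consider any finite system with

$$H(m)=K+mM,$$

where $K$ changes the eigenvalue of $M$ only by $0$ or $\pm2$. This covers theories that create one pair at a time, in any dimension and with any interactions that conserve $M$.

Let $\psi_0$ be a nondegenerate ground state of $H(m_0)$. Let $\mathcal R$ be the smallest subspace that contains $\psi_0$ and is invariant under $K$ and $M$. It contains every state that a ramp can prepare.

A ramp is a piecewise continuous function $m(s)$ on an interval $[0,T]$ with $T>0$. Fix a quench mass $m_*$ and a frequency $\omega>0$. We call a ramp *harmonic* if, after the quench to $m_*$,

$$\langle M(t)\rangle=a+b\cos(\omega t+\varphi)$$

on some time interval. The constants $a$, $b$ and $\varphi$ may depend on the ramp.

**Theorem 4.** *The following are equivalent.*

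*(i) All ramps sufficiently close, in the uniform norm, to one given ramp are harmonic.*

*(ii) All ramps are harmonic.*

*(iii) $\mathcal R$ is a tensor product of spins $\mathbf S_a$ of lengths $s_a$, on which*

$$H(m_*)=E_*+\omega\sum_a\mathbf u_a\cdot\mathbf S_a,\qquad M=M_*+2\sum_a\mathbf w_a\cdot\mathbf S_a. \tag{7}$$

*Here $E_*$ and $M_*$ are constants, and $\mathbf u_a,\mathbf w_a$ are unit vectors at an angle $\theta_a\in(0,\pi)$.*

With $\delta=m-m_*$, the excitations in $\mathcal R$ are then noninteracting at every mass, with energies

$$\varepsilon_a(m)=\sqrt{\omega^2+4\delta^2+4\omega\delta\cos\theta_a}. \tag{8}$$

At $m_*$ the band is exactly flat, so every state in $\mathcal R$ revives with period $2\pi/\omega$. A robust sinusoid in one observable thus implies perfect revivals of the full wave function. It also implies exact versions of the flat band and the free quasiparticles noticed in Ref. [8].

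The proof shows that the Dolan–Grady relations [21] hold on $\mathcal R$. That these relations generate the Onsager algebra and give spectra of the form (8) is known [22,23]. That algebra has also been used to build scars [24], and revivals are known to imply scarred eigenstates [25]. The new step is to deduce the relations from the measured signal.

**Corollary 5.** *Suppose Theorem 4(i) holds for a sequence of sizes $L$, with fixed $m_*$ and $\omega$ and with $0\le M\le L$. Suppose the lowest energy per site in $\mathcal R$ converges to $e(m)$. If $e$ is not analytic at $m_c$, then*

$$|m_c-m_*|=\omega/2. \tag{9}$$

*Moreover, for $m$ near $m_c$, the gap in $\mathcal R$ has lower limit $2|m-m_c|$ as $L\to\infty$.*

Equation (9) is the rule that selects the quench mass. The linear gap means that the exponents obey $z\nu=1$ within $\mathcal R$, as they do at the Coleman transition. Our model has $m_*=0$, $\omega=4h$ and $m_c=2h$.

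**Corollary 6.** *Consider the Hilbert space of Sec. II.*

*(a) Suppose $K$ has a fixed unit cell, $\mathcal R$ contains the charge-proliferated state, and the hypotheses of Corollary 5 hold. Then $e(m)$ has no singularities other than first-order kinks.*

*(b) For the undeformed QLM with $J\neq0$ and even $L\ge6$, Theorem 4(i) fails for every $m_0$, $m_*$ and $\omega$. This remains true after adding any translation-invariant density interaction between the atoms, such as the van der Waals tail.*

Part (a) explains why our first model must exclude the charge-proliferated state. The variant in Sec. III avoids the restriction by creating up to three pairs at once.

Part (b) shows that Eq. (9) can be only a rough guide to the experiment. Inserting the reported values $m_c\approx J$ and $m_f\approx-J/2$ [1] gives $\omega\approx3J$, with no free parameter.

## VI. Conclusions and outlook

We have shown that scarring from a critical ground state can be exact in a U(1) gauge theory. The revivals are perfect at all times and all sizes, and they survive arbitrary mass ramps. When pairs are created one at a time, a robust sinusoidal signal arises in only one way: the ramp explores a set of free spins whose frequencies coincide at the quench mass.

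Two questions remain open. We have not determined the lifetime of the oscillations in the undeformed QLM. That would require a version of Theorem 4 for approximately harmonic signals. We have also not proved thermalization outside $\mathcal S$, since Proposition 2(b) only compares that dynamics with the QLM. Experimentally, Eq. (9) could be tested by varying the blockade radius, which shifts the critical mass.

## Appendix A: Ground states and thermal states

**Proof of Theorem 1(a).** In each row of the table, complete the regular state to an orthonormal basis of states with definite occupation number. Label these states by $a_j\in\{0,1,2\}$, with $a_j=0$ the regular one. The physical space is then a subspace of $(\mathbb C^2\otimes\mathbb C^3)^{\otimes n}$, with coordinates $(Z_j,a_j)$.

In the larger space, let $X_j$ be the Pauli flip of $Z_j$. It commutes with $R_j$, and $X_j\Pi_j$ agrees with its definition in Sec. II. Let $M_I(\{Z_j\})$ be the charge number when all cells are regular. An irregular cell changes this number by at most 2, and $d_j\le R_j$.

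In expectation on physical states, we therefore have

$$JR_jF_jR_j\ge-3|J|R_j,\qquad -hX_j\Pi_j\ge-hX_j-hR_j,\qquad mM\ge mM_I-2|m|\sum_jR_j .$$

Add these bounds and use $-\lambda\Pi_j=-\lambda+\lambda R_j$. With $E_I$ the ground energy of $H_I$, this gives

$$\langle H(m)\rangle\ge E_I(m)-\lambda n+\big(\lambda-3|J|-h-2|m|\big)\Big\langle\sum_jR_j\Big\rangle .$$

The coefficient is positive, and $\sum_jR_j\ge1$ on the invariant subspace $\mathcal S^\perp$. The ground state therefore lies in $\mathcal S$. It is unique by the Perron–Frobenius theorem applied to $H_I$. ∎

**Proof of Proposition 2(a).** By symmetry, $\langle d_j\rangle=\bar d$ is independent of $j$. We may assume $\bar d\le1/4$.

Define partial isometries $V_\pm$ on cells $j-1$ and $j$. They act when both cells are regular and $Z_j=\pm1$. They set $Z_j$ equal to $Z_{j-1}$, put a pair in the now neutral cell $j-1$, and leave cell $j$ regular. Then

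$$V_+^\dagger V_++V_-^\dagger V_-=(1-d_{j-1})(1-d_j),\qquad V_\pm V_\pm^\dagger\le d_{j-1}.$$

One of the two, call it $V$, therefore has $\langle V^\dagger V\rangle\ge1/4$. Expanding in energy eigenstates and applying Jensen's inequality gives the standard bound [26]

$$\langle VV^\dagger\rangle\ge\langle V^\dagger V\rangle\exp\!\Big(-\beta\,\frac{\langle V^\dagger[H,V]\rangle}{\langle V^\dagger V\rangle}\Big).$$

Hence $\bar d\ge\frac14\exp(-4|\beta|\,\|[H,V]\|)$. The commutator is bounded independently of $L$. ∎

**Proof of Proposition 2(b).** The projector $\Pi_j$ allows $2^{2r+1}$ states on $6r+1$ links. The other links have at most $\phi^{L-6r}$ configurations. Thus

$$\|\Pi_j\|_2^2\le2(4/\phi^6)^r<2\cdot4^{-r}.$$

Write $H-H_{\rm QLM}=\sum_jW_j$, where

$$W_j=-J(\Pi_jF_j+F_j\Pi_j-\Pi_jF_j\Pi_j)-(hX_j+\lambda)\Pi_j .$$

Every term contains $\Pi_j$, so $\|W_j\|_2=O(2^{-r})$. Duhamel's formula gives

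$$\|O(t)-O_{\rm QLM}(t)\|_2\le\int_0^tds\sum_j\|[W_j,O_{\rm QLM}(s)]\|_2 .$$

Each summand is at most $2\|W_j\|_2\|O\|$. Use this for the $O(r+s)$ terms whose support lies within distance $vs+2r$ of $O$. Here $v$ is chosen so that the Lieb–Robinson bound [27] for $H_{\rm QLM}$ decays as $e^{-(\text{distance}-vs)}$. That bound makes the sum of the remaining terms $O(re^{-2r})$. Integrating over $s$ proves the claim. ∎

## Appendix B: Quench and ramp dynamics

We use the standard Ising solution [17,28]. The ground state has $\prod_jX_j=1$. The Jordan–Wigner transformation assigns Pauli matrices $\boldsymbol\tau_k$ to each pair of momenta $\pm k$, with $k=\pi/n,3\pi/n,\dots,\pi-\pi/n$. On the paired subspace, which contains the ground state and is preserved by ramps,

$$H_I=\frac{mn}2-2h\sum_k(\hat{\mathbf z}+\kappa\mathbf b_k)\cdot\boldsymbol\tau_k,\qquad M=\frac n2-\sum_k\mathbf b_k\cdot\boldsymbol\tau_k, \tag{B1}$$

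where $\mathbf b_k=(\sin k,0,-\cos k)$.

**Proof of Theorem 1(b,c).** At $m=0$, every pseudospin has splitting $4h$. This proves (b).

For (c), let $\mathbf n=(\hat{\mathbf z}+\kappa\mathbf b_k)/\Lambda$. The Bloch vector starts at

$$\mathbf n_i=\big[\Lambda_f\mathbf n_f+(\kappa_i-\kappa_f)\mathbf b_k\big]/\Lambda_i$$

and precesses about $\mathbf n_f$ at frequency $4h\Lambda_f$. The component of $\mathbf b_k$ perpendicular to $\mathbf n_f$ has length $\sin k/\Lambda_f$. The oscillating part of $\langle\mathbf b_k\cdot\boldsymbol\tau_k\rangle$ is therefore

$$\frac{(\kappa_i-\kappa_f)\sin^2k}{\Lambda_i\Lambda_f^2}\cos(4h\Lambda_ft).$$

Using $L^{-1}\sum_k\to(6\pi)^{-1}\int_0^\pi dk$ gives Eq. (4). ∎

For $\kappa_f\neq0$, $\Lambda_f$ is strictly monotonic in $k$, so the Riemann–Lebesgue lemma gives the decay. At $\kappa_i=1$, we have $\Lambda_i=2\sin(k/2)$, and the integral in Eq. (5) equals $4/3$.

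The energy after the quench is at least $2h\sum_k\Lambda_f(1\mp\mathbf n_i\cdot\mathbf n_f)$ away from the lower and upper spectral edges, respectively. Both distances are extensive when $m_i\ne m_f$. The energy of a Gibbs state is within $L\ln2/|\beta|$ of an edge, so the matching $\beta$ stays bounded.

**Proof of Proposition 3.** Let $\mathbf v_k$ be the Bloch vector at the end of the ramp, and let $p_k$ be the excitation probability. Then $|\mathbf v_k-\mathbf n_i|=2\sqrt{p_k}$. Equation (B1) gives

$$A=\frac1{6\pi}\Big|\int_0^\pi dk\,\sin k\,(v_k^x+iv_k^y)\Big|,$$

and hence

$$|A-A_0|\le\frac1{3\pi}\int_0^\pi dk\,\sin k\,\sqrt{p_k}. \tag{B2}$$

During the ramp, $\mathbf n$ turns in a plane at the rate $\dot\vartheta=|\dot\kappa|\sin k/\Lambda^2$, through a total angle at most $\pi$. In the instantaneous eigenbasis, the amplitudes obey

$$\dot\alpha_1=\tfrac12\dot\vartheta\,e^{i\Phi}\alpha_0,\qquad |\dot\alpha_0|\le\tfrac12\dot\vartheta,\qquad \dot\Phi=4h\Lambda .$$

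Set $g=\dot\vartheta/(2\dot\Phi)=\eta\sin k/(4\Lambda^3)$. Integrating by parts gives

$$\sqrt{p_k}\le g(0)+g(T)+\int_0^T|\dot g|\,ds+\frac12\int_0^Tg\,\dot\vartheta\,ds .$$

Because $\Lambda^2$ is a convex quadratic in time, $g$ is unimodal. The first three terms thus sum to $2\max g$, and the last is at most $\frac\pi2\max g$. Since $\Lambda\ge\sin k$, we obtain

$$\sqrt{p_k}\le\min(1,\eta/\sin^2k).$$

With $\sin k_0=\sqrt\eta$, the integral in Eq. (B2) is at most

$$2(1-\cos k_0)+2\eta\ln\cot(k_0/2)\le\eta\,[2+\ln(4/\eta)].$$

This proves Eq. (6). ∎

## Appendix C: Classification of harmonic signals

We use one algebraic result [22,23]. The complex Lie algebra with generators $x,y$ and relations

$$\mathrm{ad}_x^3y=4\,\mathrm{ad}_xy,\qquad \mathrm{ad}_y^3x=4\,\mathrm{ad}_yx$$

is the Onsager algebra, and it embeds in the loop algebra $\mathfrak{sl}_2\otimes\mathbb C[z,z^{-1}]$. Here $\mathrm{ad}_xy=[x,y]$.

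**Proof of Theorem 4.** Under (iii), every spin precesses at frequency $\omega$, which gives (ii). Clearly (ii) implies (i). Now assume (i). Write $H_*=H(m_*)$ and define the Hermitian operator

$$Y_0=i\big(\mathrm{ad}_{H_*}^3M-\omega^2\,\mathrm{ad}_{H_*}M\big).$$

*Step 1: from nearby ramps to all evolutions.* After the quench,

$$(\partial_t^3+\omega^2\partial_t)\langle M(t)\rangle=-\langle Y_0(t)\rangle .$$

For a harmonic ramp, $\langle Y_0(t)\rangle$ vanishes on an interval. By analyticity, it vanishes for all real $t$.

The neighborhood in (i) contains a step function. On any refinement of its partition, $\langle Y_0(t)\rangle$ is analytic in the step heights and vanishes on an open set of them. It therefore vanishes for every step ramp on $[0,T]$.

Now take steps with arbitrary masses $m_1,\dots,m_p$ and positive durations $t_1,\dots,t_p$ whose sum is below $T$. Fill the remaining time $s$ with mass $m_*$, and evaluate at $t=-s$. This shows that

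$$\langle U\psi_0|Y_0|U\psi_0\rangle=0,\qquad U=e^{-iH(m_p)t_p}\cdots e^{-iH(m_1)t_1}. \tag{C1}$$

By analyticity in the durations, Eq. (C1) holds for all real $t_1,\dots,t_p$.

*Step 2: from expectation values to an operator identity.* Let $\mathfrak g$ be the real Lie algebra generated by $K$ and $M$ under the bracket $i[\cdot,\cdot]$. Let $\mathfrak I$ consist of those $Y\in\mathfrak g$ whose expectation vanishes in every state $U\psi_0$. By Step 1, $Y_0\in\mathfrak I$.

Differentiating with respect to one more duration shows that $Y\in\mathfrak I$ implies $i[H(m),Y]\in\mathfrak I$ for every $m$. Thus $\mathfrak I$ is an ideal.

Put $H_0=H(m_0)$, with ground energy $E_0$. For $Y\in\mathfrak I$, the double commutator $[Y,[H_0,Y]]$ also lies in $\mathfrak I$. Hence

$$0=\langle\psi_0|[Y,[H_0,Y]]|\psi_0\rangle=2\langle Y\psi_0|(H_0-E_0)|Y\psi_0\rangle .$$

The ground state is nondegenerate, so $Y\psi_0\propto\psi_0$. Since $\langle\psi_0|Y|\psi_0\rangle=0$, we get $Y\psi_0=0$.

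The common kernel of an ideal is invariant under $K$ and $M$, so it contains $\mathcal R$. On $\mathcal R$ we therefore have

$$\mathrm{ad}_{H_*}^3M=\omega^2\,\mathrm{ad}_{H_*}M,\qquad \mathrm{ad}_M^3H_*=4\,\mathrm{ad}_MH_* . \tag{C2}$$

The second relation holds because $\Delta^3=4\Delta$ for the allowed changes $\Delta=0,\pm2$ of $M$.

*Step 3: decomposition into spins.* The projector onto $\psi_0$ is a polynomial in $H_0$. If $\mathcal R$ splits into two orthogonal invariant subspaces, one of them must therefore contain $\psi_0$ and equal $\mathcal R$. So $\mathcal R$ is irreducible.

The restriction of $\mathfrak g$ to $\mathcal R$ is a subalgebra of a unitary Lie algebra. It is thus the direct sum of a center, which acts by scalars, and compact simple factors. By Eq. (C2), applied to the generators $2H_*/\omega$ and $M$, its complexification is a quotient of the Onsager algebra.

In $\mathfrak{sl}_2$, the operator $\mathrm{ad}_x^3$ is proportional to $\mathrm{ad}_x$. Hence

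$$[\mathrm{ad}_x^3y,\ \mathrm{ad}_xy]=0\quad\text{for all }x,y.$$

This identity passes to the loop algebra, to its subalgebras, and to their quotients.

It fails in every simple algebra of rank at least two. To see this, take adjacent simple roots $\mu,\nu$, and a Cartan element $x$ with $\mu(x)=1$ and $\nu(x)=2$. For $y=e_\mu+e_\nu$, the left side equals $-6[e_\mu,e_\nu]\ne0$.

Every simple factor is therefore $\mathfrak{su}(2)$, and $\mathcal R$ is a tensor product of spins. In factor $a$, write the components of $H_*$ and $M$ as $\mathbf A_a\cdot\mathbf S_a$ and $\mathbf B_a\cdot\mathbf S_a$. They generate the factor, so $\mathbf A_a\times\mathbf B_a\ne0$. Equation (C2) then gives $|\mathbf A_a|=\omega$ and $|\mathbf B_a|=2$, which is (iii). ∎

**Proof of Corollary 5.** The lowest energy in $\mathcal R$ is

$$E_*+M_*\delta-\sum_as_a\varepsilon_a .$$

The bound $0\le M\le L$ gives $0\le M_*\le L$ and $4\sum_as_a\le L$. Convergence at $\delta=0$ shows that $E_*/L$ is bounded. Next,

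$$\varepsilon_a^2=(\omega+2\delta e^{i\theta_a})(\omega+2\delta e^{-i\theta_a}),$$

so all branch points lie on the circle $|\delta|=\omega/2$.

Consider a complex disc with a real center that contains no branch point for all large $L$. On it, the energies per site are analytic and uniformly bounded. By Vitali's theorem, their limit is analytic. This proves Eq. (9).

A singularity at $\delta=\omega/2$ further requires branch points to approach that value. So $\theta_a\to\pi$ for some mode along a subsequence of sizes. For $\delta>0$,

$$\varepsilon_a^2=(\omega-2\delta)^2+4\omega\delta(1+\cos\theta_a).$$

The gap $\min_a\varepsilon_a$ thus has lower limit $|\omega-2\delta|=2|m-m_c|$. The case $\delta=-\omega/2$ is the same, with $\theta_a\to0$. ∎

**Proof of Corollary 6.** (a) The state $\psi_0$ is nondegenerate, so $\mathcal R$ lies in one momentum sector. The charge-proliferated state $|\Omega\rangle$ is the top eigenstate of $M$. By Eq. (7), the number of spins equals the number of independent states in $\mathcal R$ with $M=L-2$.

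Such states differ from $|\Omega\rangle$ by one link flip. A momentum sector contains at most $u$ of them, where $u$ is the length of the unit cell.

Pass to a subsequence on which all $s_a/L$ and $\theta_a$ converge. Then $e(m)$ is an affine function minus a weighted sum of at most $u$ terms of the form (8). Each term is either analytic on the real line or equal to $|\omega\pm2\delta|$.

(b) Assume Theorem 4(i). By Perron–Frobenius, $\psi_0$ has nonzero amplitude on every configuration and is invariant under translation by one atom. Projecting onto $M=L$ shows that $|\Omega\rangle\in\mathcal R$. The count in (a), with $u=1$, leaves a single spin $s$.

Let $B$ be the part of $\sum_\ell f_\ell$ that lowers $M$. On $\mathcal R$, it must be proportional to the spin lowering operator. The ratios

$$\gamma_k=\frac{\|B^k\Omega\|^2}{k\,\|B^{k-1}\Omega\|^2}$$

are then proportional to $2s-k+1$, and so are affine in $k$.

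On the other hand, $\|B^k\Omega\|^2=(k!)^2I_k$, where $I_k=\frac{L}{L-k}\binom{L-k}{k}$ counts the blockaded configurations with $k$ excitations. This gives

$$\gamma_1=L,\qquad \gamma_2=L-3,\qquad \gamma_3=L-6+\frac{2}{L-3}.$$

These values are not affine in $k$, a contradiction. This last step is a form of the familiar failure of $\mathfrak{su}(2)$ closure in the blockaded chain [9]. ∎
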